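\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{mainresult}{Main result}

\newcommand{\set}[1]{\left\{ #1 \right\}}
\newcommand{\card}[1]{\left| #1 \right|}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\ecc}{\mathsf{ecc}}
\newcommand{\move}{\mathsf{move}}
\newcommand{\prune}{\mathsf{prune}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}

\title{All eccentricities of constant-dimension median graphs\\ in linear time: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Berg\'e and Habib [2021] showed that the diameter, the radius and all eccentricities of a median graph with $n$ vertices and dimension $d$ can be found in time $O^*(2^{d(\log d+1)}n)$, which is linear when $d$ is bounded. Their proof and its later refinements rely on $\Theta$-classes and on several families of labels attached to hypercubes.

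We give a short proof of the same bound. Each vertex keeps one list of labels, each edge is processed once in each direction, and a counting rule keeps the lists short. The only property of median graphs that we quote without proof is that they embed isometrically in hypercubes.
\end{abstract}

\section{Introduction} \label{sec:intro}

The \textit{eccentricity} of a vertex is its distance to a farthest vertex. The largest eccentricity in a graph is the \textit{diameter} and the smallest is the \textit{radius}. One \textit{Breadth First Search} (BFS) per vertex gives all these values in time $O(n\card{E})$. Under the Strong Exponential Time Hypothesis, even the diameter of sparse graphs cannot be computed in time $O(n^{2-\varepsilon})$~\cite{RoWi13}, so one looks for classes of graphs whose structure allows faster algorithms.

Trees are the basic example. Every vertex remembers the two largest distances it can reach through different neighbors, and these values are propagated first towards a root and then away from it. \textit{Median graphs}, in which any three vertices have a unique median, are a common generalization of trees, grids and hypercubes; see the survey~\cite{BaCh08}. The \textit{dimension} of a median graph is the largest $d$ for which it has an induced $d$-dimensional hypercube. Trees have dimension one.

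B\'en\'eteau {\em et al.}~\cite{BeChChVa20} computed the $\Theta$-classes (classes of parallel edges) and the median set of a median graph in linear time. Building on this, Berg\'e and Habib~\cite{BeHa21} obtained all eccentricities in linear time for $d=O(1)$. They compute a first family of labels on the hypercubes, solve a disjoint sets problem at each vertex with a search tree, and then decompose shortest paths into milestones to compute a second family of labels. Berg\'e, Ducoffe and Habib~\cite{BeDuHa24} refined this framework and reached time $\tilde{O}(4^dn)$, then $\tilde{O}(3.5394^dn)$. They later gave a divide-and-conquer algorithm running in $O(n\log^4 n)$ on all median graphs~\cite{BeDuHa25}, a bound which does not imply linear time for constant $d$.

Our aim is a simpler proof of the theorem of~\cite{BeHa21}, with its original running time.

\begin{mainresult}
Let $G$ be a median graph with $n$ vertices and dimension $d \ge 1$. A deterministic combinatorial algorithm finds all eccentricities of $G$, and hence its diameter and its radius, in time $O^*(2^{d(\log d+1)}n)$.
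\end{mainresult}

Logarithms are in base 2, and $O^*$ hides only factors polynomial in $d$. The time is therefore $O(n)$ whenever $d$ is bounded, for instance on cube-free and on planar median graphs.

We extend the algorithm for trees directly. A vertex $u$ describes another vertex $v$ by a label: the distance to $v$, and the set of neighbors of $u$ that are closer to $v$. This label can be updated locally when $u$ takes a step away from $v$, and a bounded number of labels per vertex is enough. No $\Theta$-class is computed, no hypercube larger than a square is listed, and the same operation is used in both passes.

Several ingredients come from earlier work. The sets in our labels are a vertex version of the \textit{ladder sets} of~\cite{BeHa21}, where their disjointness and the routing of shortest paths through a median with the basepoint already play a central role. Our update rule is analogous to the automaton for reduced words in a right-angled Coxeter group, a special case of~\cite{BrHo93}. Propagating \textit{representative families} along edges is an idea of Monien~\cite{Mo85}. We obtain such families with the counting rule of Fafianie and Kratsch~\cite{FaKr15} for kernels of \textsc{hitting set}, applied in order of decreasing distance. Our contribution is to combine these ideas into a single propagation, and we prove all the statements that it needs from them.

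Section~\ref{sec:preliminaries} establishes the properties of ladder sets. Section~\ref{sec:eccentricities} presents the counting rule (Section~\ref{subsec:pruning}), then the algorithm and its analysis (Section~\ref{subsec:propagation}). Section~\ref{sec:conclusion} closes with two variants and a question.

\section{Preliminaries} \label{sec:preliminaries}

\subsection{Graphs and distances}

Throughout, $G=(V,E)$ is a finite connected simple graph with $n\ge 2$ vertices, given by adjacency lists. Operations on vertex names and on distances take constant time. We write $\dist(u,v)$ for the distance, $\ecc(u) = \max_{v} \dist(u,v)$ for the eccentricity, and
\[
I(u,v) = \set{x \in V : \dist(u,x)+\dist(x,v) = \dist(u,v)}
\]
for the \textit{interval} between $u$ and $v$. The hypercube $Q_k$ has the subsets of a $k$-element set as vertices, two of them being adjacent when they differ in one element. A \textit{square} $xyzt$ is a cycle on four distinct vertices $x,y,z,t$, in this order.

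\subsection{Median graphs}

From now on $G$ is \textit{median}: for all $x,y,z \in V$, the set $I(x,y)\cap I(y,z)\cap I(z,x)$ consists of a single vertex $m(x,y,z)$. Its dimension $d$ is the largest $k$ such that $Q_k$ is an induced subgraph of $G$. We use one classical fact.

\begin{lemma}[Embedding~\cite{Mu78,Mu80}] \label{le:embedding}
The vertices of a median graph can be identified with finite sets in such a way that $\dist(a,b) = \card{a \bigtriangleup b}$ for all vertices $a,b$.
\end{lemma}

It follows that $c \in I(a,b)$ if and only if $a\cap b \subseteq c \subseteq a \cup b$, and that two distinct vertices have at most two common neighbors. It also follows that the distances from the two ends of an edge to any vertex differ by exactly one.

\subsection{Ladder sets}

\begin{definition}[Ladder set $L_{u,v}$]
For $u,v\in V$, the {\em ladder set} $L_{u,v}$ is the set of neighbors $x$ of $u$ with $\dist(x,v) = \dist(u,v)-1$.
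\end{definition}

In~\cite{BeHa21}, ladder sets consist of $\Theta$-classes and are defined only when $u$ lies between a basepoint and $v$. Here they consist of vertices and are defined for all pairs. The next two lemmas are standard (see~\cite[Section~3]{BeChChVa20}), and the third corresponds to the disjointness criterion of~\cite[Section~4.2]{BeHa21}.

\begin{lemma}[Size] \label{le:size}
For all $u,v \in V$, we have $\card{L_{u,v}} \le d$.
\end{lemma}
\begin{proof}
In Lemma~\ref{le:embedding} we may assume $u=\emptyset$, after replacing every set by its symmetric difference with $u$. The $k$ vertices of $L_{u,v}$ are then singletons contained in $v$. If two vertices $a,b$ are contained in $v$, then $m(a,b,v)$ contains $a$ and $b$ and is contained in $a\cup b$, so $a \cup b$ is a vertex. Hence all $2^k$ unions of the singletons are vertices. They induce $Q_k$, so $k \le d$.
\end{proof}

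\begin{lemma}[Squares] \label{le:squares}
If $x,z \in L_{y,v}$ are distinct, then exactly one vertex $t$ makes $xyzt$ a square, and $t \in L_{x,v} \cap L_{z,v}$.
\end{lemma}
\begin{proof}
Let $t = m(x,z,v)$. Since $\dist(x,v)=\dist(z,v)$, we have $\dist(x,t)=\dist(z,t)$, and these two distances add up to $\dist(x,z)=2$. So $t\in L_{x,v} \cap L_{z,v}$, and in particular $t \neq y$. The vertices $x$ and $z$ have no third common neighbor.
\end{proof}

\begin{lemma}[Disjointness] \label{le:disjoint}
We have $u \in I(v,w)$ if and only if $L_{u,v}\cap L_{u,w} = \emptyset$.
\end{lemma}
\begin{proof}
A vertex of $L_{u,v}\cap L_{u,w}$ gives a $(v,w)$-walk of length $\dist(v,u)+\dist(u,w)-2$, so $u \notin I(v,w)$. Conversely, if $u\notin I(v,w)$ then $m(u,v,w) \neq u$, and the first step of a shortest path from $u$ to $m(u,v,w)$ lies in both ladder sets.
\end{proof}

\section{Two passes for all eccentricities} \label{sec:eccentricities}

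\subsection{Labels on vertices} \label{subsec:pruning}

A \textit{label} is a pair $(\ell,L)$, where $\ell$ is an integer and $L$ is a set of at most $d$ vertices. The label of $v$ \textit{seen from} $u$ is
\[
\lambda(u,v) = (\dist(u,v), L_{u,v}).
\]
We need two operations: moving a label across an edge, and shortening a list of labels.

\medskip
\noindent\textbf{Moving a label.} For an edge $xy$ and a label $(\ell,L)$ with $y \notin L$, let
\[
\move_{x,y}(\ell,L) = \bigl(\ell+1,\ \set{x} \cup \set{z : xyzt \text{ is a square for some } t \in L}\bigr).
\]
Figure~\ref{fig:move} gives an example.

\begin{figure}[h]
\centering
\begin{tikzpicture}[vertex/.style={circle,fill=black,inner sep=2pt}]
\node[vertex,label=below:$y$] (y) at (0,0) {};
\node[vertex,label=below:$x$] (x) at (2,0) {};
\node[vertex,label=below:$s$] (s) at (4,0) {};
\node[vertex,label=above:$z$] (z) at (0,1.3) {};
\node[vertex,label=above:$t$] (t) at (2,1.3) {};
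\node[vertex,label=above:$v$] (v) at (4,1.3) {};
\draw (z) -- (t) -- (v) -- (s);
\draw[->,line width=1.3pt,blue] (x) -- (s);
\draw[->,line width=1.3pt,blue] (x) -- (t);
\draw[->,line width=1.3pt,red] (y) -- (x);
\draw[->,line width=1.3pt,red] (y) -- (z);
\end{tikzpicture}
\caption{Moving $\lambda(x,v) = (2,\set{s,t})$ from $x$ to $y$ gives $\lambda(y,v) = (3,\set{x,z})$.}
\label{fig:move}
\end{figure}

\begin{lemma}[Moving] \label{le:move}
If $xy \in E$ and $y \notin L_{x,v}$, then $\move_{x,y}(\lambda(x,v)) = \lambda(y,v)$.
\end{lemma}
\begin{proof}
As $y \notin L_{x,v}$, we have $\dist(y,v) = \dist(x,v)+1$ and $x \in L_{y,v}$. If $xyzt$ is a square with $t\in L_{x,v}$, then $\dist(z,v) \le \dist(t,v)+1 = \dist(y,v)-1$, so $z \in L_{y,v}$. Conversely, every $z\in L_{y,v}\setminus\set{x}$ lies on such a square by Lemma~\ref{le:squares}.
\end{proof}

\noindent\textbf{Pruning a list.} Let $\calF$ be a list of labels, possibly with repetitions. The sublist $\prune(\calF)$ is built with the rule of~\cite{FaKr15}. Scan $\calF$ by non-increasing $\ell$, and let $c(Y)$ denote the number of labels kept so far whose set contains $Y$. Keep the current label $(\ell,L)$ if and only if
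\[
c(Y) < (d+1)^{d-\card{Y}} \quad \text{for every } Y \subseteq L.
\]
We put $K = (d+1)^d$.

\begin{lemma}[Pruning] \label{le:prune}
The list $\prune(\calF)$ has at most $K$ labels. If $(\ell,L)\in \calF$ and $X$ is a set of at most $d$ vertices disjoint from $L$, then $\prune(\calF)$ contains a label $(\ell',L')$ with $\ell'\ge \ell$ and $L' \cap X = \emptyset$.
\end{lemma}
\begin{proof}
A counter $c(Y)$ is incremented only when $\card{Y} \le d$ and it is smaller than the integer $(d+1)^{d-\card{Y}}$. Thus $c(Y)\le (d+1)^{d-\card{Y}}$ for every $Y$ at all times. The case $Y=\emptyset$ is the first claim.

The second claim is clear if $(\ell,L)$ is kept. Otherwise, when it is rejected, some $Y \subseteq L$ is contained in the sets of $(d+1)^{d-\card{Y}}$ kept labels. A vertex $x \in X$ is not in $Y$, so it belongs to at most $c(Y\cup\set{x}) \le (d+1)^{d-\card{Y}-1}$ of these sets. Since $\card{X} < d+1$, one of these labels $(\ell',L')$ has $L'\cap X = \emptyset$. It was scanned earlier, so $\ell' \ge \ell$.
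\end{proof}

\subsection{Propagation of the labels} \label{subsec:propagation}

Fix a basepoint $v_0$. Let $D$ be the list of all arcs $(x,y)$ with $y \in L_{x,v_0}$, sorted by non-increasing $\dist(x,v_0)$. Let $\overline{D}$ be the list $D$ read backwards with every arc reversed. The \textit{schedule} $\Sigma$ is $D$ followed by $\overline{D}$. It contains each edge once in each direction.

\begin{lemma}[Schedule] \label{le:schedule}
For all $v,w\in V$, the arcs of some shortest path from $v$ to $w$ form a subsequence of $\Sigma$.
\end{lemma}
\begin{proof}
Let $p = m(v,w,v_0)$. As $p \in I(v,v_0)$, a shortest path from $v$ to $p$ gets closer to $v_0$ at every step, so it is a subsequence of $D$. Symmetrically, a shortest path from $p$ to $w$ is a subsequence of $\overline{D}$. Their concatenation is a shortest path because $p \in I(v,w)$.
\end{proof}

Algorithm~\ref{algo:ecc} maintains a list $\calS(u)$ of labels at each vertex $u$. For $d=1$, pruning keeps at most two labels, with disjoint sets, and we recover the usual algorithm for trees.

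\begin{algorithm}[h]
\DontPrintSemicolon
\KwIn{A median graph $G$, its dimension $d$ and the schedule $\Sigma$}
\KwOut{The eccentricity of every vertex}
$\calS(u) \leftarrow \set{(0,\emptyset)}$ for every $u \in V$\;
\For{each arc $(x,y)$ of $\Sigma$, in order}{
  $\calS(y) \leftarrow \prune\bigl(\calS(y) \cup \set{\move_{x,y}(\ell,L) : (\ell,L)\in \calS(x),\ y\notin L}\bigr)$\;
}
\Return $\max\set{\ell : (\ell,L) \in \calS(w)}$ for every $w \in V$\;
\caption{All eccentricities of a median graph}
\label{algo:ecc}
\end{algorithm}

\begin{theorem} \label{th:correct}
Algorithm~\ref{algo:ecc} returns $\ecc(w)$ for every vertex $w$.
\end{theorem}
\begin{proof}
The initial label at $u$ is $\lambda(u,u)$. By Lemma~\ref{le:move} and induction, every label that reaches a vertex $u$ equals $\lambda(u,v)$ for some $v$. So the value returned for $w$ is at most $\ecc(w)$.

For the other inequality, fix $w$ and call a label $(\ell,L)$ \textit{good at} $u$ if
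\[
L \cap L_{u,w} = \emptyset \quad\text{and}\quad \ell + \dist(u,w) \ge \ecc(w).
\]

\textit{(a) If a list contains a label good at $u$, it still contains one after pruning.} This is Lemma~\ref{le:prune} with $X = L_{u,w}$, which has at most $d$ vertices by Lemma~\ref{le:size}.

\textit{(b) If $\lambda(x,v)$ is good at $x$ and $y \in L_{x,w}$, then $y\notin L_{x,v}$ and $\lambda(y,v)$ is good at $y$.} The sets $L_{x,v}$ and $L_{x,w}$ are disjoint, so $y \notin L_{x,v}$. Stepping from $x$ to $y$ thus adds one to the distance to $v$ and removes one from the distance to $w$. Together with Lemma~\ref{le:disjoint} at $x$, this gives
\[
\dist(v,y)+\dist(y,w) = \dist(v,x)+\dist(x,w) = \dist(v,w).
\]
The first equality shows that the left-hand side is at least $\ecc(w)$. Moreover $y \in I(v,w)$, so $L_{y,v}\cap L_{y,w} = \emptyset$ by Lemma~\ref{le:disjoint}.

Now let $u_0$ be a vertex farthest from $w$, and let $u_0,u_1,\ldots,u_k=w$ be a shortest path given by Lemma~\ref{le:schedule}. The initial label $(0,\emptyset)$ is good at $u_0$, so by (a) the list $\calS(u_0)$ always contains a good label. The arcs $(u_{i-1},u_i)$ are processed in order and $u_i \in L_{u_{i-1},w}$. By (a), (b) and induction on $i$, the list $\calS(u_i)$ contains a good label from the moment $(u_{i-1},u_i)$ is processed until the end. Finally, a label good at $w$ satisfies $\ell \ge \ecc(w)$.
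\end{proof}

\noindent\textbf{Running time.} The following theorem completes the proof of the main result.

\begin{theorem} \label{th:time}
Given only $G$, Algorithm~\ref{algo:ecc} can be run in time $O^*(2^{d(\log d+1)}n)$.
\end{theorem}
\begin{proof}
\textit{Preparation.} One BFS from $v_0$ gives all sets $L_{u,v_0}$ and the schedule. By Lemma~\ref{le:size}, $\card{E} = \sum_u \card{L_{u,v_0}} \le dn$. The BFS also gives $d = \max_u \card{L_{u,v_0}}$: in an induced $Q_d$, a vertex farthest from $v_0$ has $d$ neighbors closer to $v_0$.

We then list the squares, as in~\cite{BeChChVa20}. If $y$ is a vertex of a square $xyzt$ farthest from $v_0$, then $x,z\in L_{y,v_0}$, and by Lemma~\ref{le:squares} the vertex $t$ is the only element of $L_{x,v_0}\cap L_{z,v_0}$. So there are at most $\binom{d}{2}n$ squares. Trying each $y$ and each pair $x,z \in L_{y,v_0}$ finds them in time $O^*(n)$. We record each square at its four edges.

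\textit{Moving.} Every list $\calS(x)$ has at most $K$ labels. To move them across $xy$, we test each label against each square recorded at $xy$. Over the whole schedule, this costs $O^*(Kn)$.

\textit{Pruning.} A call receives at most $2K$ labels, sorts them, and accesses $O(2^d)$ counters per label. The at most $2^dK$ nonzero counters are stored in a balanced search tree, whose keys are sorted lists of at most $d$ vertices. As $\log (2^dK) = O(d^2)$, an access costs $O^*(1)$ and a call costs $O^*(2^dK)$. There are $2\card{E} \le 2dn$ calls.

The total is $O^*(2^dKn)$, and $2^dK = (1+\frac{1}{d})^d(2d)^d \le e\cdot 2^{d(\log d+1)}$.
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The two-pass algorithm for trees extends to median graphs once the neighbor leading to a vertex is replaced by the ladder set, and the two best labels by $(d+1)^d$ labels. Two variants come at no extra cost. If each label carries the name of the vertex it describes, we obtain a farthest vertex from every vertex, and so a diametral pair. Given integer weights $\omega$ on the vertices, starting from the labels $(\omega(u),\emptyset)$ yields the weighted eccentricities $\max_v (\dist(w,v)+\omega(v))$ studied in~\cite{BeDuHa25}. The proof is the same, with $\omega(v)$ added to the first coordinate of $\lambda(u,v)$.

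We have matched the bound of~\cite{BeHa21}; for large $d$, the more involved algorithms of~\cite{BeDuHa24,BeDuHa25} have better bounds. In our proof, the exponential dependence on $d$ comes only from the length of the lists and the cost of pruning them. We do not know whether all eccentricities of a median graph can be computed in time $d^{O(1)}n$.

\begin{thebibliography}{10}

\bibitem{BaCh08}
H.-J. Bandelt and V.~Chepoi.
\newblock Metric graph theory and geometry: a survey.
\newblock {\em Contemp. Math.}, 453:49--86, 2008.

\bibitem{BeChChVa20}
L.~B\'en\'eteau, J.~Chalopin, V.~Chepoi, and Y.~Vax\`es.
\newblock Medians in median graphs and their cube complexes in linear time.
\newblock In {\em Proc. of ICALP}, pages 10:1--10:17, 2020. Full version: arXiv:1907.10398.

\bibitem{BeDuHa24}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
\newblock Subquadratic-time algorithm for the diameter and all eccentricities on median graphs.
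\newblock {\em Theory Comput. Syst.}, 68(1):144--193, 2024. arXiv:2110.02709.

\bibitem{BeDuHa25}
P.~Berg\'e, G.~Ducoffe, and M.~Habib.
\newblock Quasilinear-time eccentricities computation, and more, on median graphs.
\newblock In {\em Proc. of SODA}, 2025. arXiv:2410.10235.

\bibitem{BeHa21}
P.~Berg\'e and M.~Habib.
\newblock Diameter, radius and all eccentricities in linear time for constant-dimension median graphs.
\newblock In {\em Proc. of LAGOS}, 2021. Full version: arXiv:2105.12150.

\bibitem{BrHo93}
B.~Brink and R.~B. Howlett.
\newblock A finiteness property and an automatic structure for {C}oxeter groups.
\newblock {\em Math. Ann.}, 296:179--190, 1993.

\bibitem{FaKr15}
S.~Fafianie and S.~Kratsch.
\newblock A shortcut to (sun)flowers: Kernels in logarithmic space or linear time.
\newblock In {\em Proc. of MFCS}, 2015. arXiv:1504.08235.

\bibitem{Mo85}
B.~Monien.
\newblock How to find long paths efficiently.
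\newblock {\em Ann. Discrete Math.}, 25:239--254, 1985.

\bibitem{Mu78}
H.~M. Mulder.
\newblock The structure of median graphs.
\newblock {\em Discret. Math.}, 24(2):197--204, 1978.

\bibitem{Mu80}
H.~M. Mulder.
\newblock {\em The Interval Function of a Graph}.
\newblock Mathematical Centre Tracts, Mathematisch Centrum, Amsterdam, 1980.

\bibitem{RoWi13}
L.~Roditty and V.~Vassilevska Williams.
\newblock Fast approximation algorithms for the diameter and radius of sparse graphs.
\newblock In {\em Proc. of STOC}, pages 515--524, 2013.

\end{thebibliography}

\end{document}
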